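\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathrm U}
\newcommand{\tU}{\tilde{\mathrm U}}
\newcommand{\tG}{\tilde G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Intertwining and conjugacy of semisimple characters for classical groups in arbitrary residual characteristic}
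\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a unitary, symplectic or orthogonal group over a nonarchimedean local field of residual characteristic $p$. For odd $p$, Skodlerack and Stevens showed that semisimple characters which intertwine in $G$ are conjugate, once a numerical condition is met. We prove this for every $p$, for the semisimple characters of the ambient general linear group which are fixed by the involution defining $G$. When $p=2$ there is exactly one new obstruction, a norm group, and it vanishes when the lattice sequences are adapted to the centralizers. For unramified unitary groups we deduce the theorem for characters of subgroups of $G$, using an explicit substitute for the Glauberman correspondence; with plain restriction in its place, the theorem is false for dyadic $\mathrm{Sp}_4$. We also extend the Skolem--Noether theorem for semisimple strata to $p=2$, with an optimal bound.

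MSC2020 [11E57] [11E95] [22E50]
\end{abstract}

\section{Introduction}

Explicit work on the representations of a $p$-adic group usually begins by restricting them to compact open pro-$p$ subgroups. For general linear groups, the relevant characters of such subgroups are the simple characters of Bushnell and Kutzko. Two of them which occur in the same irreducible representation must intertwine, and the classification of cuspidal representations rests on the fact that, on a fixed lattice chain, intertwining simple characters are conjugate \cite[Theorem~3.5.11]{BK}.

For classical groups, Stevens introduced semisimple characters \cite{St05} and used them to construct the cuspidal representations \cite{St08}. The corresponding ``intertwining implies conjugacy'' theorem is due to Skodlerack and Stevens \cite[Theorem~10.3]{SS}. It was extended, and applied to the classification of cuspidal representations, by Kurinczuk, Skodlerack and Stevens \cite{KSS}, and Skodlerack carried it over to quaternionic forms \cite{Sk2}. In all of this the residual characteristic $p$ is odd. That restriction is absent for inner forms of general linear groups \cite{Sk1}, but for classical groups it persists in recent work such as \cite{HKSS}. It is used in the Glauberman correspondence, in the vanishing of the cohomology of an involution acting on a pro-$p$ group, and in lifting isometries from the residue field. For $p=2$, Fintzen and Schwein \cite{FS} construct cuspidal representations from tame data, whereas the field extensions underlying semisimple characters may be wildly ramified.

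In this paper we determine when intertwining implies conjugacy with no hypothesis on $p$.

\medskip

To state the results, let $G$ be the isometry group of an $\epsilon$-hermitian space $(V,h)$ relative to an extension $F|F_0$ of degree at most two. Let $\sigma$ be the adjoint anti-involution on $A=\End_F(V)$ and put $\tG=A^\times$. A semisimple stratum $[\Lambda,q,m,\beta]$ has a splitting $V=\bigoplus_{i\in I}V^i$ and defines a set $\C(\Lambda,m,\beta)$ of semisimple characters of a compact open subgroup of $\tG$. If $\theta\in\C(\Lambda,m,\beta)$ and $\theta'\in\C(\Lambda',m,\beta')$ intertwine, there is a canonical \emph{matching} $\zeta:I\to I'$, and the numerical condition of \cite{SS} is
\begin{equation}\label{eq:cond}
\dim_{\kappa_F}\Lambda^i_k/\Lambda^i_{k+1}=\dim_{\kappa_F}\Lambda'^{\zeta(i)}_k/\Lambda'^{\zeta(i)}_{k+1},\qquad i\in I,\ k\in\mathbb Z.
\end{equation}
We call $\theta$ \emph{$\sigma$-invariant} if $\Lambda$ is self-dual and $\theta$ is fixed by $x\mapsto\sigma(x)^{-1}$. For odd $p$, the semisimple characters of $G$ are restrictions of $\sigma$-invariant ones, and restriction changes neither intertwining nor conjugacy under $G$ (see \cite[\S9.2]{SS}). So the theorem of \cite{SS} can be read as a statement about $\sigma$-invariant characters, and in this form it holds for every $p$.

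\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\theta\in\C(\Lambda,m,\beta)$ and $\theta'\in\C(\Lambda,m,\beta')$ be $\sigma$-invariant semisimple characters attached to adapted self-dual strata. If they intertwine in $G$ and satisfy \eqref{eq:cond}, then they are conjugate under the stabilizer $\U(\Lambda)$ of $\Lambda$ in $G$.
\end{theorem*}

Being \emph{adapted} (Definition~\ref{def:adapted}) is a concrete form of the usual requirement that $\Lambda$ come from the building of the centralizer of $\beta$ in $G$. It is automatic if $p$ is odd or $F|F_0$ is unramified quadratic. In general it cannot be omitted (Example~\ref{ex:norm}), but we can say exactly what happens without it. We attach to $\theta$ an order $R$, whose unit group is the stabilizer of $(\Lambda,\theta)$ in $\tG$, and the \emph{norm group}
\[
\mf g(\theta)=\{\sigma(x)x+y+\sigma(y)\mid x,y\in R\}.
\]

\begin{theorem*}[Theorem~\ref{thm:criterion}]
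Two arbitrary $\sigma$-invariant semisimple characters $\theta\in\C(\Lambda,m,\beta)$ and $\theta'\in\C(\Lambda,m,\beta')$ are conjugate under $\U(\Lambda)$ if and only if they intertwine in $G$, satisfy \eqref{eq:cond}, and have corresponding norm groups.
\end{theorem*}

Here $\beta$ and $\beta'$ need not be skew. We prove both theorems for two lattice sequences $\Lambda,\Lambda'$.

One could also read the theorem of \cite{SS} literally, as a statement about restrictions to $G$. For $p=2$ that statement is false, even for adapted simple strata (Example~\ref{ex:restriction}). For unramified unitary groups we find a replacement for restriction. Choose $\xi\in o_F$ with $\tr_{F|F_0}(\xi)=1$ and, for $g\in G$ in the domain of $\theta$, put
\[
\theta^\flat(g)=\theta\bigl(1+\xi(g-1)\bigr).
\]

\begin{theorem*}[Proposition~\ref{prop:descent} and Theorem~\ref{thm:unitary}]
Let $F|F_0$ be unramified quadratic, and let $\theta\in\C(\Lambda,m,\beta)$ and $\theta'\in\C(\Lambda,m,\beta')$ be $\sigma$-invariant. Then $\theta^\flat$ and $\theta'^\flat$ are characters. If they intertwine in $G$ then so do $\theta$ and $\theta'$, and if moreover \eqref{eq:cond} holds then $\theta^\flat$ and $\theta'^\flat$ are conjugate under $\U(\Lambda)$.
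\end{theorem*}

The square of $\theta^\flat$ is the restriction of $\theta$, so for odd $p$ this is again equivalent to the known result. For the other classical groups with $p=2$ we do not construct such a descent, and our theorems concern the $\sigma$-invariant characters themselves. Nor do we study which representations of $G$ contain a character $\theta^\flat$.

Finally, we extend the second main result of Skodlerack and Stevens \cite[Theorem~7.12]{SS}. For odd $p$ the additional hypothesis below is empty.

\begin{theorem*}[Theorem~\ref{thm:SN}]
Let $[\Lambda,q,r,\beta]$ and $[\Lambda',q,r,\beta']$ be self-dual semisimple strata which intertwine in $G$, where $\beta$ and $\beta'$ have equal characteristic polynomials. Assume that $F|F_0$ is unramified quadratic, or that both strata remain semisimple when $r$ is increased by $\nu_\Lambda(4)$. Then $\beta$ and $\beta'$ are conjugate under $G$.
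\end{theorem*}

The constant $\nu_\Lambda(4)$ is best possible over every dyadic field of characteristic zero (Example~\ref{ex:SN}).

\medskip

We take the theory for $\tG$ as known, but use no induction along strata for $G$. Instead, we view $\theta$ and $\theta'$ as two hermitian modules over $R$ and show that an element of $G$ which intertwines them gives a Lagrangian in the difference of these modules. Conjugacy then follows by cancellation. This last step, and the notion of norm group, are modelled on O'Meara's classification of unimodular dyadic lattices \cite[\S93]{OM}. The map $\theta\mapsto\theta^\flat$ is an explicit version, for linear characters, of the idea of Shintani descent \cite{Sh,Ka}.

\section{Notation}

Let $F$ be a nonarchimedean local field of any residual characteristic $p$, with valuation ring $o_F$, maximal ideal $\mf p_F$, uniformizer $\varpi$ and residue field $\kappa_F$. Let $\rho$ be an involution of $F$, possibly trivial, with fixed field $F_0$. We fix a non-degenerate $\epsilon$-hermitian space $(V,h)$ over $(F,\rho)$; if $F=F_0$ has characteristic $2$ we take $h$ alternating. With $A,\tG,\sigma$ as above, $G=\{g\in\tG\mid\sigma(g)g=1\}$. We say that $G$ is \emph{orthogonal} if $F=F_0$ has characteristic different from $2$ and $\epsilon=1$.

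A lattice sequence $\Lambda$ in $V$ has a period $e$, given by $\varpi\Lambda_k=\Lambda_{k+e}$. It defines the lattices $\mf a_n=\mf a_n(\Lambda)=\{x\in A\mid x\Lambda_k\subseteq\Lambda_{k+n}\text{ for all }k\}$, the valuation $\nu_\Lambda(x)=\sup\{n\mid x\in\mf a_n\}$, and the groups $\tU(\Lambda)=\mf a_0^\times$ and $\tU^n(\Lambda)=1+\mf a_n$, for $n\ge1$. Their intersections with $G$ are $\U(\Lambda)$ and $\U^n(\Lambda)$.

For a lattice $M$ put $M^\#=\{v\mid h(v,M)\subseteq\mf p_F\}$. The sequence $\Lambda$ is \emph{self-dual} if $\Lambda_k^\#=\Lambda_{z-k}$ for some $z$ and all $k$; then each $\mf a_n$ is $\sigma$-stable. Two self-dual sequences $\Lambda,\Lambda'$ are \emph{compatible} if they have the same $e$ and the same $z$. Since $(uM)^\#=\sigma(u)^{-1}M^\#$, in that case
\begin{equation}\label{eq:compatible}
u\in\tG,\ u\Lambda=\Lambda'\quad\Longrightarrow\quad\sigma(u)u\in\tU(\Lambda).
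\end{equation}

For a character $\theta$ of a subgroup of $\tG$ we write ${}^g\theta(x)=\theta(g^{-1}xg)$. The element $g$ \emph{intertwines} $\theta$ with $\theta'$ if ${}^g\theta$ and $\theta'$ agree wherever both are defined, and $I(\theta)$ is the set of elements of $\tG$ which intertwine $\theta$ with itself.

Semisimple characters are defined using an additive character $\psi_F$ which is trivial on $\mf p_F$ but not on $o_F$. We write it as $\psi_F(x)=\psi_0(\tr_{F|F_0}(c_\psi x))$, with $c_\psi\in F^\times$. We can and do take $c_\psi=1$ unless $F|F_0$ is wildly ramified.

\section{Hermitian modules}\label{sec:herm}

In this section $R$ is a $\sigma$-stable $o_F$-order in $A$. Finitely generated projective right $R$-modules satisfy the Krull--Schmidt theorem. The indecomposable ones have local endomorphism rings and are of the form $\eta R$, with $\eta$ idempotent. We make $X^*=\Hom_R(X,R)$ a right module through $\sigma$, and identify $X^{**}$ with $X$.

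A \emph{hermitian module} is a finitely generated projective right $R$-module $M$ with a bi-additive form $M\times M\to R$ which satisfies
\[
\langle xa,yb\rangle=\sigma(a)\langle x,y\rangle b,\qquad\langle y,x\rangle=\sigma(\langle x,y\rangle),
\]
and induces an isomorphism $M\to M^*$. We write $-M$ for $M$ with the negative form. A \emph{Lagrangian} in $M$ is a direct summand $P$ with $P^\perp=P$. Put
\[
\mf t=\{a+\sigma(a)\mid a\in R\},\qquad\mf g(M)=\{\langle x,x\rangle\mid x\in M\}+\mf t.
\]
The map $x\mapsto\langle x,x\rangle$ is additive modulo $\mf t$. So the \emph{norm group} $\mf g(M)$ is an additive group, stable under $\gamma\mapsto\sigma(a)\gamma a$ for $a\in R$. Moreover $\mf g(-M)=\mf g(M)$ and $\mf g(M\perp N)=\mf g(M)+\mf g(N)$.

Our aim is the following analogue of \cite[93:16]{OM}.

\begin{proposition}\label{prop:herm}
Let $L,L'$ be hermitian modules which are isomorphic as $R$-modules. If $L\perp-L'$ has a Lagrangian and $\mf g(L)=\mf g(L')$, then $L$ and $L'$ are isometric.
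\end{proposition}

Call two totally isotropic projective submodules $X,Y$ of a hermitian module $M$ \emph{opposite} if the form induces an isomorphism $Y\to X^*$. Then $X\oplus Y$ is the hyperbolic module $\HH(X)\cong\HH(X^*)$. It is an orthogonal summand of $M$, and
\begin{equation}\label{eq:opposite}
X^\perp/X\cong(X\oplus Y)^\perp\cong Y^\perp/Y.
\end{equation}
Cancellation is known for quadratic modules over semiperfect rings (see \cite{Fi}). Our forms need not come from quadratic ones, so we prove the case we need.

\begin{lemma}\label{lem:cancel}
If $\HH(P)\perp N\cong\HH(P)\perp N'$ then $N\cong N'$.
\end{lemma}

\begin{proof}
We may assume that $P$ is indecomposable. Identify both sides with one module $M$. For homomorphisms $a:X\to M$ and $b:Y\to M$, write $a^*b:Y\to X^*$ for the map induced by the form; its dual is $b^*a$. We are given $x,x':P\to M$ and $y,y':P^*\to M$ with totally isotropic images, such that $y^*x=y'^*x'=1$. By \eqref{eq:opposite}, it is enough to join one of $x,y$ to one of $x',y'$ by a chain of maps in which consecutive images are opposite.

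This is immediate if one of $y^*x'$, $y'^*x$, $y'^*y$ is an isomorphism, so suppose that none is. Then $1+x'^*y$ is a unit of the local ring $\End_R(P^*)$. Put
\[
c=-(1+x'^*y)^{-1}x^*x',\qquad x''=x+x'+yc.
\]
We have $x''^*x''=t+t^*$ with $t=x^*x'+(1+x'^*y)c=0$, and
\[
y^*x''=1+y^*x',\qquad y'^*x''=1+y'^*x+y'^*yc.
\]
The endomorphism $y'^*yc$ is not a unit. Otherwise $y'^*y$ would be a split surjection between indecomposable modules, hence an isomorphism. So $y^*x''$ and $y'^*x''$ are units, and $y,x'',y'$ is a chain of the required kind.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $M,N$ be hermitian modules with $\mf g(M)\subseteq\mf g(N)$, and let $P$ be a Lagrangian in $M$. Then $M\perp N\cong\HH(P)\perp N$.
\end{lemma}

\begin{proof}
Let $Q$ be a complement to $P$ in $M$, so that the form pairs $P$ and $Q$ perfectly. Write $Q=\bigoplus_jy_jR$, where $\eta_j\mapsto y_j$ defines an isomorphism $\eta_jR\to y_jR$ for an idempotent $\eta_j$. By hypothesis there are $n_j\in N$ and $t_j\in R$ such that
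\[
\langle y_j,y_j\rangle+\langle n_j,n_j\rangle=t_j+\sigma(t_j),
\]
and we may assume $n_j=n_j\eta_j$ and $t_j=\sigma(\eta_j)t_j\eta_j$. Define $n:Q\to N$ by $y_j\mapsto n_j$. Let $t$ be the sesquilinear form on $Q$ for which $t(y_j,y_l)$ is $\langle y_j+n_j,y_l+n_l\rangle$ if $j<l$, is $t_j$ if $j=l$, and is $0$ if $j>l$. Then
\[
\langle y+ny,y'+ny'\rangle=t(y,y')+\sigma(t(y',y)),\qquad y,y'\in Q.
\]
There is a homomorphism $c:Q\to P$ with $\langle y,cy'\rangle=-t(y,y')$. The submodule $\{y+ny+cy\mid y\in Q\}$ of $M\perp N$ is totally isotropic and opposite to $P$. Since $P^\perp/P\cong N$ in $M\perp N$, the lemma follows from \eqref{eq:opposite}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:herm}]
Let $P$ be a Lagrangian in $L\perp-L'$. The diagonal is a Lagrangian in $-L'\perp L'$, so two applications of Lemma~\ref{lem:absorb} give
\[
\HH(P)\perp L'\cong L\perp-L'\perp L'\cong\HH(L')\perp L.
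\]
As modules, $P\oplus P^*\cong L\oplus L'\cong L'\oplus L'^*$. By the Krull--Schmidt theorem, $P$ is obtained from $L'$ by replacing some indecomposable summands by their duals. Hence $\HH(P)\cong\HH(L')$, and Lemma~\ref{lem:cancel} applies.
\end{proof}

\section{Semisimple strata and Skolem--Noether}\label{sec:strata}

We use semisimple strata and characters as defined in \cite[\S3]{St05}. The results which we quote about them, here and in \S\ref{sec:GL}, concern only $\tG$. Although \cite{St05,SS} have the standing hypothesis that $p$ is odd, this part of the theory is independent of it: it is developed for all inner forms of general linear groups, and all $p$, in \cite[\S\S4--5]{Sk1}.

Let $[\Lambda,q,r,\beta]$ be a semisimple stratum. Then $E=F[\beta]$ is a product of fields $E_i=F[\beta_i]$, for $i\in I$, with idempotents $1^i$. The spaces $V^i=1^iV$ split $\Lambda$ into sequences $\Lambda^i$ normalized by $E_i^\times$. At most one $\beta_i$ is zero; if there is one, we give it the index $0$ and call $V^0$ the \emph{null block}. The others satisfy $\nu_{\Lambda^i}(\beta_i)=-q_i<-r$. We put $A^{i,j}=\Hom_F(V^j,V^i)$, write $B$ for the centralizer of $\beta$ in $A$, and set $\mf b_n=\mf a_n\cap B$. The order $\mf b_0$ is hereditary, with radical $\mf b_1$. Objects attached to a second stratum carry a prime.

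For $\beta\ne0$, let $r_0=-k_0(\beta,\Lambda)$ be the least $s>r$ such that $[\Lambda,q,s,\beta]$ is not semisimple, and put
\[
\mf m(\Lambda,r,\beta)=\{x\in\mf a_{r_0-r}\mid\beta x-x\beta\in\mf a_{-r}\}.
\]
An element $g$ intertwines $[\Lambda,q,r,\beta]$ with $[\Lambda',q,r,\beta']$ if $g(\beta+\mf a_{-r})g^{-1}$ meets $\beta'+\mf a'_{-r}$. By \cite[Theorem~6.22]{SS}, if both strata are semisimple and $\beta'=\beta$, the set of such $g\in\tG$ is
\begin{equation}\label{eq:strataint}
(1+\mf m(\Lambda',r,\beta))\,B^\times\,(1+\mf m(\Lambda,r,\beta)).
\end{equation}

A semisimple stratum is \emph{self-dual} if $\Lambda$ is self-dual and $\sigma(c_\psi\beta)=-c_\psi\beta$. Then $\sigma$ preserves $E$ and $B$ and permutes the $1^i$. We do not require it to fix them.

\begin{theorem}\label{thm:SN}
Let $[\Lambda,q,r,\beta]$ and $[\Lambda',q,r,\beta']$ be non-zero self-dual semisimple strata which intertwine in $G$, where $\beta$ and $\beta'$ have equal characteristic polynomials. Put $d=\min\{r_0,r_0'\}-r\ge1$. If $F|F_0$ is unramified quadratic, or if $d>\nu_\Lambda(4)$, then $\beta$ and $\beta'$ are conjugate under $G$.
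\end{theorem}

The proof rests on a computation of determinants.

\begin{lemma}\label{lem:det}
Let $\Lambda,\Lambda''$ be lattice sequences of the same period, each a direct sum of sequences in the $V^i$ normalized by $E_i^\times$. If $d\ge1$ and $a=\sum_ia_i\in B^\times\cap\tU^d(\Lambda)\tU^d(\Lambda'')$, then $\det_{E_i}(a_i)\in E_i\cap\tU^d(\Lambda^i)$ for all $i$.
\end{lemma}

\begin{proof}
Choose a decomposition $V=\ell_1\oplus\dots\oplus\ell_n$, into lines over the various $E_i$, which splits both sequences. There are integers $t_j$ with $\Lambda''_k\cap\ell_j=\Lambda_{k+t_j}\cap\ell_j$ for all $k$, and we order the lines so that $t_1\le\dots\le t_n$. Both groups have Iwahori decompositions for this ordering. Their block diagonal parts coincide, and the upper triangular part of $\tU^d(\Lambda)$ lies in $\tU^d(\Lambda'')$. Hence $a=n^-a^\circ n^+$, with $n^-$ and $n^+$ block lower and upper unipotent, and $a^\circ\in\tU^d(\Lambda)$ block diagonal. Such a factorization is unique, and $E^\times$ preserves each $\ell_j$ and commutes with $a$. So all three factors lie in $B$, and $\det_{E_i}(a_i)$ is a product of diagonal entries of $a^\circ$.
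\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SN}]
The elements $\beta,\beta'$ are conjugate under $\tG$. As $\nu_\Lambda(\beta)=\nu_{\Lambda'}(\beta')=-q$, the periods of $\Lambda$ and $\Lambda'$ agree. Let $g\in G$ intertwine the strata. By \eqref{eq:strataint} there are $s\in\tU^d(\Lambda)$ and $s'\in\tU^d(\Lambda')$ such that $x=s'gs$ conjugates $\beta$ to $\beta'$. The symmetric element $a=\sigma(x)x$ commutes with $\beta$, because both strata are self-dual, and
\[
a=\sigma(s)s\cdot(gs)^{-1}\sigma(s')s'(gs)\in\tU^d(\Lambda)\,\tU^d(x^{-1}\Lambda').
\]

Suppose that $\sigma$ preserves $E_i$ and acts on it non-trivially, with fixed field $E_{i,0}$. By Lemma~\ref{lem:det}, $\det_{E_i}(a_i)$ lies in $E_{i,0}\cap\tU^d(\Lambda^i)$. If $F|F_0$ is unramified quadratic then so is $E_i|E_{i,0}$, and this unit is a norm from $E_i$. If $d>\nu_\Lambda(4)$ then it lies in $1+4\mf p_{E_{i,0}}$, so it is a square in $E_{i,0}$ and again a norm. Hermitian forms over $E_i$ are classified by their dimension and discriminant, so $a_i=\sigma(b_i)b_i$ for some $b_i\in\End_{E_i}(V^i)^\times$.

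If $\sigma$ exchanges $1^i$ and $1^j\ne1^i$, put $b_i=a_i$ and $b_j=1^j$. The only remaining possibility is that $\sigma$ is trivial on $E_i$. Then $F=F_0$, the characteristic is not $2$ because $\nu_\Lambda(4)$ is finite, and so $i=0$; put $b_0=1^0$.

With $b=\sum_ib_i$, the element $xb^{-1}$ conjugates $\beta$ to $\beta'$. It lies in $G$ unless the last possibility occurs. In that case its restriction to $(V^0)^\perp$ is an isometry onto $(V'^0)^\perp$. By Witt's theorem this restriction extends to an element of $G$, which maps $V^0$ to $V'^0$ and therefore conjugates $\beta$ to $\beta'$.
\end{proof}

\begin{example}\label{ex:SN}
The bound on $d$ is optimal. Let $F$ be dyadic of characteristic zero and $G=\mathrm{SL}_2(F)$. Let $\beta=\varpi^{-n}\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$, with $n$ large, and let $\Lambda$ be a lattice chain of period $2$ normalized by $\beta$, so that $r_0=q=2n-1$. Choose $a\in1+4o_F$ with $F(\sqrt a)|F$ unramified quadratic; then $a$ is not a norm from $E=F(\sqrt\varpi)$. Put $s=\diag(1,a)$ and $\beta'=s\beta s^{-1}$. For $r=q-\nu_\Lambda(4)$, the self-dual simple strata $[\Lambda,q,r,\beta]$ and $[\Lambda,q,r,\beta']$ are equivalent, and $d=\nu_\Lambda(4)$. But the elements conjugating $\beta$ to $\beta'$ form the coset $sE^\times$, which has no element of determinant one.
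\end{example}

\section{Semisimple characters}

\subsection{Semisimple characters for $\tG$}\label{sec:GL}

Whenever we write $\C(\Lambda,m,\beta)$, the stratum $[\Lambda,q,m,\beta]$ is semisimple and $m\ge0$. The elements of this set are characters of a group $H^{m+1}(\beta,\Lambda)=1+\mf h^{m+1}$, where $\mf h^{m+1}\subseteq\mf a_{m+1}$ is an $o_F$-lattice closed under multiplication. Such a character $\theta$ restricts to a simple character $\theta_i\in\C(\Lambda^i,m,\beta_i)$ on each block, and $\theta_i$ is trivial exactly when $\beta_i=0$.

We also need the order $\mf j(\beta,\Lambda)$. It is $\mf a_0$ if $\beta=0$. Otherwise one chooses a semisimple stratum $[\Lambda,q,r_0,\gamma]$, possibly zero, which is equivalent to $[\Lambda,q,r_0,\beta]$ and whose blocks are sums of the $V^i$, and puts
\begin{equation}\label{eq:j}
\mf j(\beta,\Lambda)=\mf b_0+\bigl(\mf j(\gamma,\Lambda)\cap\mf a_{\lfloor(r_0+1)/2\rfloor}\bigr).
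\end{equation}
Set $\mf s=\mf a_1$ if $\beta=0$, and otherwise
\[
\mf s=\mf m(\Lambda,m,\beta)+\bigl(\mf j(\beta,\Lambda)\cap\mf a_{\lfloor(r_0+1)/2\rfloor}\bigr).
\]
This is a lattice in $\mf a_1$ and a $\mf b_0$-bimodule. We use the following two known theorems.

\begin{theorem}[{\cite[\S3.2 and Theorem~3.22]{St05}, \cite[\S5]{Sk1}}]\label{thm:GLint}
The set $S=1+\mf s$ is a group. Every $\theta\in\C(\Lambda,m,\beta)$ is normalized by $\mf b_0^\times S$, and $I(\theta)=SB^\times S$.
\end{theorem}

\begin{theorem}[{\cite[\S9.1, Theorems~10.1 and~10.2]{SS}, \cite[\S5]{Sk1}}]\label{thm:GLconj}
Suppose that $\theta\in\C(\Lambda,m,\beta)$ and $\theta'\in\C(\Lambda',m,\beta')$ intertwine in $\tG$, and that $\Lambda,\Lambda'$ have the same period. Then there is exactly one bijection $\zeta:I\to I'$ such that, for each $i$, some isomorphism $V^i\to V'^{\zeta(i)}$ intertwines $\theta_i$ with $\theta'_{\zeta(i)}$. Condition \eqref{eq:cond} holds if and only if there is $u\in\tG$ with
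\begin{equation}\label{eq:u}
u\Lambda=\Lambda',\qquad{}^u\theta=\theta',
\end{equation}
and then $u$ can be chosen so that $uV^i=V'^{\zeta(i)}$ for all $i$.
\end{theorem}

Since $S$ is a group, $\mf s$ is closed under multiplication. So $R=\mf b_0+\mf s$ is an $o_F$-order in $A$, which we call the \emph{order of $\theta$}. Its radical is $J=R\cap\mf a_1=\mf b_1+\mf s$, and $R/J=\mf b_0/\mf b_1$.

\begin{lemma}\label{lem:order}
The order $R$ depends only on the pair $(\Lambda,\theta)$, and $R^\times$ is the stabilizer of this pair in $\tG$. If $\theta$ is $\sigma$-invariant then $R$ is $\sigma$-stable.
\end{lemma}

\begin{proof}
We have $R^\times=\mf b_0^\times S=I(\theta)\cap\tU(\Lambda)$, which gives the assertion on the stabilizer. The set $I(\theta)\cap\mf a_0=S(B^\times\cap\mf b_0)S$ lies in $R$. It generates $R$ additively, because $\mf s=S-1$ and every element of $\mf b_0$ is a difference of two elements of $B^\times\cap\mf b_0$. Finally, $I(\theta)$ is stable under inversion and, if $\theta$ is $\sigma$-invariant, under $g\mapsto\sigma(g)^{-1}$. So $I(\theta)\cap\mf a_0$ is then $\sigma$-stable.
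\end{proof}

The next lemma is needed only for orthogonal groups.

\begin{lemma}\label{lem:null}
Suppose that there is a null block. Then there are integers $d_i$, with $d_0=0$, such that for all $k$ and all $v\in\Lambda^0_k\setminus\Lambda^0_{k+1}$,
\[
Rv=\bigoplus_{i\in I}\Lambda^i_{k+d_i},\qquad Jv=\Lambda^0_{k+1}\oplus\bigoplus_{i\ne0}\Lambda^i_{k+d_i}.
\]
\end{lemma}

\begin{proof}
We have $R\cap A^{0,0}=\mf a_0\cap A^{0,0}$ and $J\cap A^{0,0}=\mf a_1\cap A^{0,0}$, while $R$ and $J$ both meet $A^{i,0}$ in $\mf s\cap A^{i,0}$ for $i\ne0$. The vector $v$ belongs to a basis which splits $\Lambda^0$, so $(\mf a_n\cap A^{i,0})v=\Lambda^i_{k+n}$. It is therefore enough to show that $\mf m(\Lambda,m,\beta)$ and $\mf j(\beta,\Lambda)$ each meet $A^{i,0}$ in a lattice of the form $\mf a_n\cap A^{i,0}$.

For $x\in A^{i,0}$, with $i\ne0$, we have $\beta x-x\beta=\beta_ix$, which lies in $\mf a_{-m}$ if and only if $x\in\mf a_{q_i-m}$. This deals with $\mf m$. For $\mf j$ we use induction and \eqref{eq:j}, noting that $V^0$ lies in the null block of $\gamma$. Indeed, $\gamma\Lambda^0_k\subseteq\Lambda_{k-r_0}$, whereas on each of its non-null blocks $\gamma$ normalizes the lattice sequence and has valuation less than $-r_0$.
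\end{proof}

\subsection{Semisimple characters for $G$}

We first show that, for $p=2$, restriction to $G$ loses too much information.

\begin{example}\label{ex:restriction}
Let $F=F_0$ be dyadic of characteristic zero and let $V=E=F[t]$, with $t^4=\varpi$. Put $v_j=t^j$ and $\Lambda_k=\mf p_E^k$. Define an alternating form by $h(v_j,v_l)=(-1)^j\delta_{j+l,3}$, for $0\le j,l\le3$, so that $G=\mathrm{Sp}_4(F)$ and $\sigma(t)=-t$. The stratum $[\Lambda,1,0,t^{-1}]$ is self-dual and simple. Its simple character $\theta$ is $\sigma$-invariant, and is given on $\tU^1(\Lambda)$ by
\[
\theta(g)=\psi_F(x_0+x_1+x_2+x_3),\qquad\text{where }gv_j\in v_j+x_jv_{j+1}+\Lambda_{j+2}.
\]
For $g\in\U^1(\Lambda)$, the relation $h(gv_0,gv_2)=0$ gives $x_0\equiv x_2\pmod{\mf p_F}$, so $\theta(g)=\psi_F(x_1+x_3)$. This is non-trivial on the transvections $v_1\mapsto v_1+xv_2$. Now let $z=\diag(\varpi^{-1},\varpi,\varpi^{-1},\varpi)\in G$. If both $g$ and $zgz^{-1}$ lie in $\U^1(\Lambda)$ then $x_1,x_3\in\mf p_F$, so $\theta(g)=1$.

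Thus $\theta|_{\U^1(\Lambda)}$ intertwines in $G$ with the trivial character of $\U^1(\Lambda)$, which comes from the stratum $[\Lambda,0,0,0]$, but is not conjugate to it. Both strata have a single block, so \eqref{eq:cond} holds. Both are also adapted in the sense of Definition~\ref{def:adapted} below, with $W=0$ and $W=V$ respectively.
\end{example}

For the rest of this subsection, $F|F_0$ is unramified quadratic. Fix $\xi\in o_F$ with $\xi+\bar\xi=1$, where $\bar\xi=\rho(\xi)$, and fix $\delta\in o_F^\times$ with $\rho(\delta)=-\delta$.

\begin{proposition}\label{prop:descent}
Let $\Lambda$ be self-dual, let $\mf l\subseteq\mf a_1$ be a $\sigma$-stable $o_F$-lattice closed under multiplication, and let $\chi$ be a smooth character of $K=1+\mf l$ with $\chi(\sigma(x))=\chi(x)^{-1}$. For $g\in K\cap G$ put $\chi^\flat(g)=\chi(1+\xi(g-1))$. Then:
\begin{enumerate}
\item[(i)] $\chi^\flat$ is a character of $K\cap G$, independent of $\xi$, whose square is $\chi|_{K\cap G}$;
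\item[(ii)] if $\chi^\flat$ is trivial then so is $\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
First we show that $\chi$ is trivial on symmetric elements of $K$. If $1+z\in K\cap\tU^k(\Lambda)$ is symmetric, then $\sigma(1-\xi z)(1+z)(1-\xi z)$ is a symmetric element of $K\cap\tU^{2k}(\Lambda)$ on which $\chi$ takes the same value. Repeating this, we reach the kernel of $\chi$.

It follows that $\chi(1+bb')=1$ for all symmetric $b,b'\in\mf l$, because
\[
1+bb'=(1-b)\bigl((1-b)^{-1}-b'(1+b')^{-1}\bigr)(1+b')
\]
is a product of three symmetric elements of $K$. The same holds for skew $b,b'\in\mf l$, since $bb'=(\delta b)(\delta^{-1}b')$.

(i) For $g\in K\cap G$ put $y_g=\bar\xi+\xi g\in K$. It commutes with $g$, and $\sigma(y_g)=g^{-1}y_g$. Hence $\chi(g)=\chi(y_g)^2$, and $a_g=(g-1)y_g^{-1}$ is a skew element of $\mf l$. Changing $\xi$ multiplies $y_g$ by a symmetric element of $K$, so does not change $\chi(y_g)$. From $y_{gg'}=y_gy_{g'}+\xi\bar\xi(g-1)(g'-1)$ we get
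\[
y_g^{-1}y_{gg'}y_{g'}^{-1}=1+\xi\bar\xi a_ga_{g'}\in\ker\chi,
\]
so $\chi^\flat$ is multiplicative.

(ii) Suppose that $\chi^\flat$ is trivial and $\chi$ is not. Let $k$ be maximal such that $\chi$ is non-trivial on $K\cap\tU^k(\Lambda)$. Then $z\mapsto\chi(1+z)$ is an additive character of $\mf l\cap\mf a_k$. For $z$ in this lattice, put $a=z-\sigma(z)$ and $g=(1+\bar\xi a)(1-\xi a)^{-1}$. Then $g\in K\cap G$ and $y_g=(1-\xi a)^{-1}$, so $\chi(1+\xi a)=1$. Also $z-\xi a=\bar\xi z+\xi\sigma(z)$ is symmetric. Hence $\chi(1+z)=1$, a contradiction.
\end{proof}

\begin{definition}
For $G$ unramified unitary, a \emph{semisimple character of $G$} is a character $\theta^\flat$ of $H^{m+1}(\beta,\Lambda)\cap G$, where $\theta\in\C(\Lambda,m,\beta)$ is $\sigma$-invariant.
\end{definition}

\section{Intertwining and conjugacy for semisimple characters}

Throughout this section, $\theta\in\C(\Lambda,m,\beta)$ and $\theta'\in\C(\Lambda',m,\beta')$ are $\sigma$-invariant, $\Lambda$ and $\Lambda'$ are compatible, and $R,R'$ are the orders of $\theta,\theta'$. The statements of the introduction are the case $\Lambda=\Lambda'$.

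\subsection{For arbitrary strata}

We regard $R$ as a hermitian module over itself, with the form $\langle x,y\rangle=\sigma(x)y$. Its norm group is the group $\mf g(\theta)$ of the introduction.

\begin{theorem}\label{thm:criterion}
There is $g\in G$ with $g\Lambda=\Lambda'$ and ${}^g\theta=\theta'$ if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $\theta$ and $\theta'$ intertwine in $G$;
\item[(ii)] their matching satisfies \eqref{eq:cond};
\item[(iii)] $\sigma(u)\mf g(\theta')u=\mf g(\theta)$ for one, equivalently every, $u\in\tG$ satisfying \eqref{eq:u}.
\end{enumerate}
If $p$ is odd, or $F|F_0$ is unramified quadratic, condition (iii) can be omitted.
\end{theorem}

Suppose that $u$ satisfies \eqref{eq:u}. By Lemma~\ref{lem:order} we have $R'=uRu^{-1}$, and the solutions of \eqref{eq:u} form the coset $uR^\times$. Both characters are $\sigma$-invariant, so $\sigma(u)^{-1}$ also conjugates $\theta$ to $\theta'$. Together with \eqref{eq:compatible}, this gives $\sigma(u)u\in R^\times$. Therefore
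\[
L=R\qquad\text{and}\qquad L'=uR=R'u
\]
are hermitian modules over $R$ for the form $\sigma(x)y$, both free of rank one, and $L'$ does not depend on $u$. Since $\sigma(u)R'u=R$, their norm groups are
\[
\mf g(L)=\mf g(\theta),\qquad\mf g(L')=\sigma(u)\mf g(\theta')u.
\]
Intertwining in $G$ enters only through the next lemma.

\begin{lemma}\label{lem:lagrangian}
Suppose that $u$ satisfies \eqref{eq:u} and that $g\in G$ intertwines $\theta$ with $\theta'$. Then $P=\{(x,y)\in L\oplus L'\mid y=gx\}$ is a Lagrangian in $L\perp-L'$.
\end{lemma}

\begin{proof}
Since $\sigma(g)g=1$, the graph of left multiplication by $g$ is its own orthogonal complement in $A\perp-A$. As $P$ is the intersection of this graph with the lattice $L\oplus L'$, we get $P^\perp=P$. It remains to show that $P$ is a direct summand.

We have $u^{-1}g\in I(\theta)$, so $g=us_1bs_2$ with $s_1,s_2\in S$ and $b\in B^\times$. The isomorphism of right modules $L\oplus L'\to R^2$ given by $(x,y)\mapsto(s_2x,(us_1)^{-1}y)$ takes $P$ to $\Gamma\cap R^2$, where $\Gamma=\{(x,bx)\mid x\in A\}$. The right $\mf b_0$-module $\mf b_0^2/(\Gamma\cap\mf b_0^2)$ is $o_F$-torsion-free, hence projective, because $\mf b_0$ is hereditary. So $\Gamma\cap\mf b_0^2=\pi\mf b_0^2$ for an idempotent $\pi\in\mathrm M_2(\mf b_0)$. Then $\Gamma=\pi A^2$ and, since $\pi\in\mathrm M_2(R)$, the module $\Gamma\cap R^2=\pi R^2$ is a direct summand of $R^2$.
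\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Condition (iii) says that $\mf g(L)=\mf g(L')$, so it does not depend on $u$. The conditions are necessary, by Theorem~\ref{thm:GLconj} and by taking $u=g$.

Conversely, assume (i)--(iii). Theorem~\ref{thm:GLconj} provides $u$, and then $L$ and $L'$ are isometric by Lemma~\ref{lem:lagrangian} and Proposition~\ref{prop:herm}. An isometry $L\to L'$ is left multiplication by an element $g\in uR^\times$ with $\sigma(g)g=1$. This $g$ lies in $G$ and satisfies \eqref{eq:u}.

If $p$ is odd or $F|F_0$ is unramified quadratic, there is $\xi\in o_F$ with $\xi+\rho(\xi)=1$. Every symmetric $a\in R$ is then $\xi a+\sigma(\xi a)$, so $\mf g(L)=\mf t=\mf g(L')$.
\end{proof}

In general, (iii) does not follow from (i) and (ii), however large the depth.

\begin{example}\label{ex:norm}
Let $F=F_0$ be dyadic of characteristic zero, let $q>0$ be odd, and let $E=F[\beta]$ with $\beta^2=\varpi^{-q}$. Let $(V,f)$ be a hyperbolic hermitian plane for $E|F$ and put $h=\tr_{E|F}\circ(\beta f)$, so that $G=\mathrm{Sp}_4(F)$. There are $E$-bases of $V$ in which $f$ has the Gram matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Let $\Lambda_0$ and $\Lambda'_0$ be their $o_E$-spans, put $\Lambda_k=\mf p_E^k\Lambda_0$ and $\Lambda'_k=\mf p_E^k\Lambda'_0$, and let $u\in B^\times$ take the first basis to the second. Then $\Lambda,\Lambda'$ are compatible and, for $m<q$, the strata $[\Lambda,q,m,\beta]$ and $[\Lambda',q,m,\beta]$ are self-dual and simple.

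Let $\theta\in\C(\Lambda,m,\beta)$ be $\sigma$-invariant; for $m\ge\lfloor q/2\rfloor$ one takes $\theta(1+x)=\psi_F(\tr(\beta x))$. Since $\sigma(u)u\in\mf b_0^\times$, the character $\theta'={}^u\theta$ is also $\sigma$-invariant. Since $u^{-1}\in I(\theta)$, the identity intertwines $\theta$ with $\theta'$, and \eqref{eq:cond} holds.

If $uR^\times=u\mf b_0^\times S$ met $G$, there would be $b\in\mf b_0^\times$ with $\sigma(ub)ub\in1+\mf b_1$. The forms induced by $f$ on $\Lambda_0/\Lambda_1$ and $\Lambda'_0/\Lambda'_1$ would then be isometric. But the first is alternating and the second is not.
\end{example}

\subsection{For adapted strata}

The lattice sequence $\Lambda'$ of Example~\ref{ex:norm} is not split by any Witt decomposition of $(V,f)$. The following definition excludes this behaviour.

\begin{definition}\label{def:adapted}
A self-dual semisimple stratum $[\Lambda,q,m,\beta]$ is \emph{adapted} if $V$ is the orthogonal sum of $E$-stable subspaces $W$ and $N^i\subseteq V^i$, for $i$ in some subset of $I$, which split $\Lambda$ and have the following properties.
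\begin{enumerate}
\item[(a)] The projection onto $W$ is $\xi+\sigma(\xi)$, for some $\xi\in\mf b_0$.
\item[(b)] Each $N^i$ is a line over a $\sigma$-stable field $K_i\subseteq\End_F(N^i)$ such that $K_i^\times$ normalizes $\Lambda\cap N^i$. Here $K_i=E_i$, except that, for the null block of an orthogonal group, $K_0$ may also be a ramified quadratic extension of $F$ on which $\sigma$ is non-trivial.
\end{enumerate}
\end{definition}

\begin{remark}
If $p$ is odd or $F|F_0$ is unramified quadratic, every self-dual semisimple stratum is adapted, with $W=V$. In general the definition follows the description of the apartments of $B^\times\cap G$ by Witt decompositions. A hyperbolic summand satisfies (a), with $\xi$ the projection onto one isotropic half. So does a line over a field which is unramified quadratic over its $\sigma$-fixed subfield. The spaces $N^i$ are what is left of the anisotropic kernels once such lines are removed. The proofs use only (a) and (b).
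\end{remark}

\begin{theorem}\label{thm:main}
Suppose that the strata $[\Lambda,q,m,\beta]$ and $[\Lambda',q',m,\beta']$ are self-dual and adapted. If $\theta$ and $\theta'$ intertwine in $G$ and their matching satisfies \eqref{eq:cond}, then there is $g\in G$ with $g\Lambda=\Lambda'$ and ${}^g\theta=\theta'$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:criterion} we may assume $p=2$. Choose $u$ satisfying \eqref{eq:u} and respecting the splittings, and let $L,L',P$ be as in Lemma~\ref{lem:lagrangian}. We must show that $\mf g(L)=\mf g(L')$. By symmetry it suffices to show that $\mf g(L)\subseteq\mf g(L')$, that is, $1\in\mf g(L')$.

If $K_i$ is unramified quadratic over its $\sigma$-fixed subfield, then the projection onto $N^i$ is $\xi_i+\sigma(\xi_i)$ for some $\xi_i\in o_{K_i}\subseteq\mf b_0$, and we absorb $N^i$ into $W$. We do this for both strata. Let $1_N\in\mf b_0$ and $1_{N'}\in\mf b'_0$ be the orthogonal projections onto $\bigoplus_iN^i$ and $\bigoplus_iN'^i$. By (a),
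\begin{equation}\label{eq:odd}
\sigma(x)x\equiv\sigma(x)1_Nx,\qquad\sigma(y)y\equiv\sigma(y)1_{N'}y\pmod{\mf t},
\end{equation}
for $x\in L$ and $y\in L'$. Put
\[
\mf g'=\mf g(L')+\{\sigma(x)x\mid x\in J\},\qquad X=\{x\in1_NR\mid\sigma(x)x\in\mf g'\}.
\]
Then $\mf g'$ is a group stable under $\gamma\mapsto\sigma(a)\gamma a$, for $a\in R$, and $X$ is a submodule of $1_NR$ containing $1_NJ$.

It is enough to prove that $X=1_NR$. Indeed, $1\in\mf g'$ then follows from \eqref{eq:odd}, so $1-\sigma(x)x\in\mf g(L')$ for some $x\in J$. Modulo $\mf t$ this element is $\sigma(1+x)(1+x)$, and $1+x$ is a unit, so $1\in\mf g(L')$.

\textbf{Step 1: reduction modulo the radical.} We denote reduction modulo $J$ by a bar. The exact sequence $0\to P\to L\oplus L'\to P^*\to0$ splits, so $\bar P$ is a Lagrangian in $\bar L\perp-\bar L'$. For $(x,y)\in P$ we have $\sigma(x)x=\sigma(y)y$, so $1_Nx\in X$ by \eqref{eq:odd}. Hence, if $z\in\bar1_N\bar R$ is orthogonal to $\bar X$, then $(z,0)\in\bar P^\perp=\bar P$, and so $z\in\bar X$. Thus $\bar X$ contains its orthogonal complement in $\bar1_N\bar R$.

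The endomorphism ring $C=\bar1_N\bar R\,\bar1_N$ of the semisimple module $\bar1_N\bar R$ is commutative. By (b), it has a factor $\kappa_{E_i}$ for each $N^i$ with $K_i=E_i$, and a factor $\kappa_F\times\kappa_F$ if $K_0$ is a quadratic extension of $F$. Each of these factors is $\sigma$-stable. We have $\bar X=\eta\bar R$ for an idempotent $\eta\in C$, and its orthogonal complement is $(\bar1_N-\sigma(\eta))\bar R$. Therefore, for each primitive idempotent $\eta'$ of $C$, one of $\eta'$ and $\sigma(\eta')$ lies in $\bar X$. In particular $\bar X$ contains all the factors $\kappa_{E_i}$. This finishes the proof unless $G$ is orthogonal and $N^0$ is a plane, which we now assume.

\textbf{Step 2: the ramified plane.} Let $\Pi$ be a uniformizer of $K_0$, choose $v_1\ne0$ in $N^0$, and put $v_2=\Pi v_1$. If $v_j\in\Lambda_{k_j}\setminus\Lambda_{k_j+1}$, then $k_2=k_1+e/2$. The basis $v_1,v_2$ splits $\Lambda\cap N^0$. Let $\eta_1,\eta_2\in\mf b_0$ be the corresponding projections, extended by zero on $(N^0)^\perp$. They lift the two remaining primitive idempotents of $C$, so by Step~1 at least one of them lies in $X$. We show that both do.

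Put $D_j=\{h(v_j,\gamma v_j)\mid\gamma\in\mf g'\}\subseteq F$. The element $\sigma(\eta_j)\gamma\eta_j$ is determined by $h(v_j,\gamma v_j)$, and it lies in $\mf g'$ whenever $\gamma$ does. Hence
\[
\eta_j\in X\quad\Longleftrightarrow\quad h(v_j,v_j)\in D_j.
\]
Now $h(v_2,v_2)=\sigma(\Pi)\Pi\,h(v_1,v_1)$, and $\sigma(\Pi)\Pi$ is a uniformizer of $F$. So it suffices to show that $D_1,D_2$ are fractional ideals and $D_2=\mf p_FD_1$.

\textbf{Step 3: comparison of $D_1$ and $D_2$.} As $\theta_0$ is trivial, $uV^0$ is the null block $V'^0$ of $\beta'$. Taking traces in (a) shows that the integers $\dim_F(W\cap V^0)$ and $\dim_F(W'\cap V'^0)$ lie in $2o_F$, so they are even. Thus $\dim_FV'^0=\dim_FV^0$ is even, and $N'^0$, if present, is a plane. Moreover $\sigma(\beta_i)=-\beta_i$, so $\sigma$ is non-trivial on $K_i$ for $i\ne0$, and likewise for the second stratum. Hence each of the fields $K_i$ and $K'_i$ is ramified quadratic over its $\sigma$-fixed subfield.

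By \eqref{eq:odd}, the group $D_j$ is generated by $2h(v_j,Rv_j)$ and by the values $h(w,w)$, for $w\in1_NJv_j$ and for $w\in1_{N'}R'uv_j$. The first contribution is the fractional ideal $2h(v_j,\Lambda_{k_j}\cap N^0)$, which is multiplied by $\sigma(\Pi)\Pi$ when $j$ passes from $1$ to $2$. By Lemma~\ref{lem:null}, applied to $v_j$ and to $uv_j$, the other contributions are sums of groups generated by the values $h(w,w)$ on lattices
\[
\Lambda_{k_j+c}\cap N^i\qquad\text{or}\qquad\Lambda'_{k_j+c}\cap N'^i,
\]
where the integers $c$ do not depend on $j$.

Consider one of these lattices. Write $Kw_0$ for the line containing it, and $K^\sigma$ for the $\sigma$-fixed subfield of the field $K$. The lattice is $\mf p_K^{n_j}w_0$, where $n_2-n_1=e(K|F)/2=e(K^\sigma|F)$. For $x\in K$ we have $h(xw_0,xw_0)=\lambda(\sigma(x)x)$, where $\lambda:K^\sigma\to F$ is the $F$-linear map $a\mapsto h(w_0,aw_0)$. Since $K|K^\sigma$ is ramified and squaring is bijective on the residue field, the norms of the elements of $\mf p_K^n$ represent every class of $\mf p_{K^\sigma}^l/\mf p_{K^\sigma}^{l+1}$, for all $l\ge n$. The additive group which they generate is open, so it is $\mf p_{K^\sigma}^n$. The contribution to $D_j$ is therefore the fractional ideal $\lambda(\mf p_{K^\sigma}^{n_j})$, and $\lambda(\mf p_{K^\sigma}^{n_2})=\mf p_F\lambda(\mf p_{K^\sigma}^{n_1})$. Summing the contributions gives $D_2=\mf p_FD_1$, as required.
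\end{proof}

\subsection{For unramified unitary groups}

We end with the statement for characters of subgroups of $G$.

\begin{theorem}\label{thm:unitary}
Let $F|F_0$ be unramified quadratic, of any residual characteristic. An element of $G$ intertwines $\theta^\flat$ with $\theta'^\flat$ if and only if it intertwines $\theta$ with $\theta'$. If there is such an element and the matching satisfies \eqref{eq:cond}, then there is $g\in G$ with $g\Lambda=\Lambda'$ and ${}^g(\theta^\flat)=\theta'^\flat$.
\end{theorem}

\begin{proof}
Let $x\in G$. The lattice $\mf l=x\mf h^{m+1}x^{-1}\cap\mf h'^{m+1}$ and the character $\chi={}^x\theta\cdot\theta'^{-1}$ of $1+\mf l$ satisfy the hypotheses of Proposition~\ref{prop:descent}, for $\Lambda'$. The group $(1+\mf l)\cap G$ is the common domain of ${}^x(\theta^\flat)$ and $\theta'^\flat$, and their quotient there is $\chi^\flat$. The first assertion now follows from Proposition~\ref{prop:descent}(ii). For the second, Theorem~\ref{thm:criterion} gives $g\in G$ with $g\Lambda=\Lambda'$ and ${}^g\theta=\theta'$, and then ${}^g(\theta^\flat)=({}^g\theta)^\flat=\theta'^\flat$.
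\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\mathrm{GL}(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton University Press, 1993.

\bibitem{FS} J. Fintzen and D. Schwein, Construction of tame supercuspidal representations in arbitrary residue characteristic, arXiv:2501.18553.

\bibitem{Fi} U.~A. First, Witt's extension theorem for quadratic spaces over semiperfect rings, \emph{J. Pure Appl. Algebra} 219 (2015); arXiv:1408.0522.

\bibitem{HKSS} D. Helm, R. Kurinczuk, D. Skodlerack and S. Stevens, Block decompositions for $p$-adic classical groups and their inner forms, arXiv:2405.13713.

\bibitem{Ka} N. Kawanaka, On the irreducible characters of the finite unitary groups, \emph{J. Math. Soc. Japan} 29 (1977), 425--450.

\bibitem{KSS} R. Kurinczuk, D. Skodlerack and S. Stevens, Endo-parameters for $p$-adic classical groups, \emph{Invent. Math.} 223 (2021), 597--723.

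\bibitem{OM} O.~T. O'Meara, \emph{Introduction to quadratic forms}, Grundlehren Math. Wiss. 117, Springer, 1963.

\bibitem{Sh} T. Shintani, Two remarks on irreducible characters of finite general linear groups, \emph{J. Math. Soc. Japan} 28 (1976), 396--414.

\bibitem{Sk1} D. Skodlerack, Semisimple characters for inner forms I: $\mathrm{GL}_m(D)$, \emph{Algebr. Represent. Theory} 25 (2022); arXiv:1703.04904.

\bibitem{Sk2} D. Skodlerack, Semisimple characters for inner forms II: Quaternionic forms of $p$-adic classical groups ($p$ odd), \emph{Represent. Theory} 24 (2020); arXiv:1801.00265.

\bibitem{SS} D. Skodlerack and S. Stevens, Intertwining semisimple characters for $p$-adic classical groups, \emph{Nagoya Math. J.} 238 (2020), 137--205.

\bibitem{St05} S. Stevens, Semisimple characters for $p$-adic classical groups, \emph{Duke Math. J.} 127 (2005), 123--173.

\bibitem{St08} S. Stevens, The supercuspidal representations of $p$-adic classical groups, \emph{Invent. Math.} 172 (2008), 289--352.

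\end{thebibliography}

\end{document}
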